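# A second-moment proof of the phase transitions for locally private support recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butucea, Dubois and Saumard found the phase transitions for recovering the support of a sparse mean under non-interactive local differential privacy. We give a one-page proof of their main theorem, using only the definition of privacy and the Cauchy–Schwarz inequality. The same argument gives their lower bounds for general non-interactive mechanisms, and Markov's inequality gives the upper bounds. No outside result on privacy or information theory is used. The resulting lower bounds are stronger than the original ones: they remove the logarithmic gap for coordinate-local mechanisms and the factor-$s$ gap for coordinate-global mechanisms.

## 1. Setting and known results

User $i\in\{1,\dots,n\}$ holds $X^i=\theta+\sigma\xi^i\in\mathbb R^d$. The $\xi^i_j$ are independent copies of a variable $\xi$ with positive density $p=e^{-\phi}$.

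Let $\Theta(s,a)$ be the set of vectors with at most $s$ nonzero entries, each of absolute value at least $a>0$. Let $\Theta^+(s,a)$ be the subset of nonnegative vectors. Put $b=a/\sigma$ and $\eta_j=\mathbf 1\{\theta_j\ne0\}$.

A kernel $Q$ is *$\varepsilon$-private* if $Q(A\mid x)\le e^\varepsilon Q(A\mid x')$ for all $A,x,x'$. Each user independently releases $Z^i\in\mathbb R^d$, under one of two models.

- **Coordinate local (CL).** Each $Z^i_j$ is drawn independently from $X^i_j$ by an $(\alpha/d)$-private kernel $Q^i_j$.
- **Coordinate global (CG).** The vector $Z^i$ is drawn from $X^i$ by an $\alpha$-private kernel $Q^i$.

A selector $\hat\eta(Z^1,\dots,Z^n)\in\{0,1\}^d$ is *separable* if $\hat\eta_j$ depends only on $(Z^i_j)_{i\le n}$. The minimax risks $R^{CL}$ and $R^{CG}$ are the infima of
$$
\sup_\theta\ \frac1s\,\mathbb E_\theta\sum_{j=1}^d|\hat\eta_j-\eta_j|
$$
over the mechanisms of each model and over separable selectors. The supremum is over $\Theta^+(s,a)$ unless stated otherwise. Lower bounds then also hold on $\Theta(s,a)$.

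The noise has *curvature at most $c_+$* if
$$
\phi(x+t)+\phi(x-t)-2\phi(x)\le c_+t^2\qquad(x,t\in\mathbb R).\tag{C}
$$
This is the midpoint case of the curvature hypothesis of Butucea, Dubois and Saumard [BDS]. We also write
$$
\chi^2=\int \frac{p(x-b)^2}{p(x)}\,dx-1 .
$$

**The main theorem of [BDS].** *If the noise is log-concave with curvature at most $c_+$, then for all $a,\alpha>0$, $n\ge1$ and $1\le s\le d$,*
$$
R^{CL}\ge\Big(1-\frac sd\Big)\exp\Big(-4n(e^{\alpha/d}-1)^2\min\Big\{\frac{c_+b^2}{4},1\Big\}\Big).\tag{1}
$$

In the CG model, [BDS] prove two further lower bounds:
$$
sR^{CG}\ge\frac14\Big(1-\frac{2n(e^\alpha-1)^2\chi^2}{d\log d}\Big),\qquad d\ge4,\tag{2}
$$
$$
R^{CG}\ge\frac14\Big(1-\frac{2n(e^\alpha-1)^2\big[(1+\chi^2)^s-1\big]}{m\log m}\Big),\qquad m=\lfloor d/s\rfloor.\tag{3}
$$
They also prove upper bounds for symmetric, strongly log-concave noise, which we recall in the Appendix.

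Together, these bounds locate the critical value of $a$ for exact recovery in the CG model. They leave a logarithmic gap in the CL model, and a gap of a factor $s$ for almost full recovery in the CG model.

I know of no other proof of these results. The contraction inequalities of [DR, AZ] can replace one step in the original proof of (1). The closest later result is in [ACST2], which obtains the factor $\log(ed/s)$ for $\ell_2$ estimation of sparse means of product distributions on $\{\pm1\}^d$, when $s\ge4\log d$ or $s=1$. Its proof for $s\ge4\log d$ uses Fano's inequality and an expansion of the likelihood to all orders.

## 2. What is new

**Theorem 1.** *Assume (C), and let $D=n(e^{\alpha/d}-1)^2\min\{c_+b^2,1\}$. For all $a,\alpha>0$, $n\geq1$ and $1\le s\le d$,*
$$
R^{CL}\ \ge\ \frac{d-s}{d-s+se^{D}}\ \ge\ \Big(1-\frac sd\Big)e^{-D}.
$$

This implies (1), because $\min\{c_+b^2,1\}\le4\min\{c_+b^2/4,1\}$. Neither log-concavity nor differentiability is assumed.

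**Theorem 2.** *Let $2s\le d$, $\chi^2<\infty$ and $k=(d-s+1)/s$. Then, even if non-separable selectors are allowed,*
$$
R^{CG}\ge\frac14\Big(1-\frac{n(e^\alpha-1)^2\chi^2}{4(d-s+1)\log k}\Big).
$$

**Theorem 3.** *Let $p$ be even and let $0<\mu\le\mathbb P(|\xi|\le b)$. Then*
$$
R^{CL}\le\frac ds\exp\Big(-\frac{n\mu^2}{8}\tanh^2\frac{\alpha}{2d}\Big),\qquad
R^{CG}\le\frac ds\exp\Big(-\frac{n\mu^2}{8d}\tanh^2\frac{\alpha}{2}\Big).
$$
*On $\Theta(s,a)$, the same bounds hold with an extra factor $2$.*

Section 6 deduces the phase transitions, with both gaps closed. The Appendix checks that Theorems 2 and 3 recover the corresponding bounds of [BDS], constants included.

**The simplification.** We bound the second moment of the likelihood ratio between two supports that differ in one element. This moment factorizes over users, privacy bounds each factor, and Cauchy–Schwarz converts it directly into a Hamming risk.

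| Result | Ingredients in [BDS] | Ingredients here |
|---|---|---|
| Main theorem | Neyman–Pearson lemma; weighted Le Cam inequality; affinity–Kullback inequality; contraction theorem cited from [DJW]; Pinsker's inequality; smoothing and Taylor expansion | Three lemmas, each proved in a few lines |
| CG lower bounds | Private Fano inequality cited from [DJW]; spectrum of an integral operator, via the Fredholm alternative and a determinant | The same three lemmas |
| Upper bounds | Laplace mechanism; hypercube mechanism with separate odd and even cases; Stirling's formula; Hoeffding's and Bernstein's inequalities; Caffarelli's theorem | Randomized response and Markov's inequality |

**Credit.** The individual tools are familiar.

- Lemma 1 is the elementary estimate underlying [DJW, Theorem 1]. Its conditional-expectation form, and its use along every direction, appear for score functions in [BCÖ].
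- The inequality of Lemma 3 is in [BDS]. We observe that it needs no calculus.
- Averaging over a uniform support follows [BNST] and [BDS].
- Orthogonality of one-coordinate perturbations is used in [U, ACST1].
- Randomized response is due to Warner [W].

The contribution is the direct route through these tools and the stronger bounds it gives.

## 3. Proof of the main theorem

**Lemma 1 (privacy).** *Let $Z$ be drawn from $X$ by an $\varepsilon$-private kernel $Q$. Suppose $\mathbb Ef(X)=0$, and put $h(Z)=\mathbb E[f(X)\mid Z]$. Then, almost surely,*
$$
|h(Z)|\le\tfrac12(e^\varepsilon-1)\,\mathbb E|f(X)|.
$$
*Multiplying the law of $X$ by a density $1+f$ multiplies the law of $Z$ by $1+h$.*

*Proof.* Fix a measurable set $A$ and let $\ell=\inf_xQ(A\mid x)$. Then $Q(A\mid X)\in[\ell,e^\varepsilon\ell]$ and $\ell\le\mathbb P(Z\in A)$. Since $f(X)$ is centered, we may subtract the midpoint of this interval:
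$$
\big|\mathbb E[h(Z)\mathbf 1_A(Z)]\big|
=\Big|\mathbb E\Big[f(X)\Big(Q(A\mid X)-\tfrac{1+e^\varepsilon}{2}\ell\Big)\Big]\Big|
\le\tfrac12(e^\varepsilon-1)\,\mathbb E|f(X)|\;\mathbb P(Z\in A).
$$
As $A$ is arbitrary, the bound follows. The last assertion is the identity $\mathbb E[(1+f(X))\mathbf 1_A(Z)]=\mathbb E[(1+h(Z))\mathbf 1_A(Z)]$. ∎

**Lemma 2 (testing).** *Let $M_0=\bigotimes_i\nu_i$ and $M_1=\bigotimes_i(1+h_i)\nu_i$ be products of probability measures, with $\sum_i\int h_i^2\,d\nu_i\le D$. For a test $T\in\{0,1\}$, let $u=M_0(T=1)$ and $w=M_1(T=0)$. Then, for every $k>0$,*
$$
w+ku\ge\frac{k}{k+e^D}.
$$

*Proof.* Each $h_i$ has mean zero under $\nu_i$, so $\Lambda=dM_1/dM_0$ satisfies
$$
\mathbb E_0\Lambda^2=\prod_i\Big(1+\int h_i^2\,d\nu_i\Big)\le e^D .
$$
Using $w\le\sqrt w$ and Cauchy–Schwarz twice,
$$
1=w+\mathbb E_0[\Lambda T]\le\sqrt w+\sqrt{e^Du}\le\sqrt{w+ku}\,\sqrt{1+e^D/k}.\qquad∎
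$$

**Lemma 3 (noise).** *Under (C), $\chi^2\le e^{c_+b^2}-1$.*

*Proof.* Condition (C) at the point $x-b$, with $t=b$, reads $p(x-b)^2/p(x)\le e^{c_+b^2}p(x-2b)$. Integrate in $x$. ∎

From now on, $1+g$ denotes the density of the law of $a+\sigma\xi$ with respect to the law of $\sigma\xi$. Thus $g(\sigma\xi)$ has mean $0$ and variance $\chi^2$.

**Proof of Theorem 1.** The case $s=d$ is trivial, so let $k=(d-s)/s>0$.

We have $\mathbb E|g(\sigma\xi)|\le\min\{2,\chi\}$, by the triangle inequality and Cauchy–Schwarz. Lemma 3 and the bound $e^x-1\le 4x$ on $[0,1]$ therefore give
$$
\big(\tfrac12\mathbb E|g(\sigma\xi)|\big)^2\le\min\{c_+b^2,1\}.
$$

Fix a CL mechanism and a separable selector. The law of $(Z^i_j)_{i\le n}$ is a product measure that depends only on $\theta_j$. By Lemma 1, changing $\theta_j$ from $0$ to $a$ multiplies its $i$th factor by $1+h_{ij}$, where $h_{ij}^2\le D/n$.

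Let $u_j$ and $w_j$ be the error probabilities of $\hat\eta_j$ when $\theta_j=0$ and $\theta_j=a$, respectively. Take $\theta=a\mathbf 1_S$, with $S$ uniform among the sets of size $s$. By Lemma 2, the maximal risk is at least
$$
\frac1s\sum_{j=1}^d\Big(\frac sd\,w_j+\frac{d-s}{d}\,u_j\Big)
=\frac1d\sum_{j=1}^d(w_j+ku_j)
\ge\frac{k}{k+e^D}=\frac{d-s}{d-s+se^D}.
$$
Finally, $d-s+se^D\le de^D$. ∎

This completes the proof of (1).

## 4. Proof of Theorem 2

Fix a CG mechanism and any selector, and let $r$ be their maximal risk. Write $\mathbb P_S$ and $\mathbb E_S$ for probability and expectation under $\theta=a\mathbf 1_S$.

Fix a set $S$ of size $s-1$. Adding $j\notin S$ to the support multiplies the law of $Z^i$ by $1+h_{ij}$, where $h_{ij}=\mathbb E_S[g(X^i_j)\mid Z^i]$.

Under $\mathbb P_S$, the variables $g(X^i_j)$, $j\notin S$, are independent and centered, with variance $\chi^2$. Apply Lemma 1 to $f(x)=\sum_{j\notin S}t_jg(x_j)$, for which $\mathbb E_S|f(X^i)|\le\chi\|t\|_2$:
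$$
\Big|\sum_{j\notin S}t_jh_{ij}\Big|\le\tfrac12(e^\alpha-1)\,\chi\,\|t\|_2 .
$$
Almost surely this holds for all rational $t$, hence for all $t$. Taking $t_j=h_{ij}$ gives $\sum_{j\notin S}h_{ij}^2\le\frac14(e^\alpha-1)^2\chi^2$. Therefore the average of $D_{S,j}=\sum_i\mathbb E_Sh_{ij}^2$ over $j\notin S$ is at most
$$
\bar D=\frac{n(e^\alpha-1)^2\chi^2}{4(d-s+1)} .
$$

Lemma 2, with $k=(d-s+1)/s>1$, gives
$$
\mathbb P_{S\cup\{j\}}(\hat\eta_j=0)+k\,\mathbb P_S(\hat\eta_j=1)
\ \ge\ \frac{k}{k+e^{D_{S,j}}}
\ \ge\ \frac12\Big(1-\frac{D_{S,j}}{\log k}\Big).\tag{4}
$$
For the last inequality, the middle term is at least $1/2$ when $D_{S,j}\le\log k$, and the right side is negative otherwise.

Now average (4) over a uniformly random pair $(S,j)$ with $|S|=s-1$ and $j\notin S$. Under every admissible parameter, the expected number of errors is at most $sr$.

- Given $S\cup\{j\}$, the index $j$ is uniform among its $s$ elements. So the first term on the left averages to at most $r$.
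- Given $S$, the index $j$ is uniform among $d-s+1$ elements. So the second term averages to at most $ksr/(d-s+1)=r$.

Hence $2r\ge\frac12(1-\bar D/\log k)$, as claimed. ∎

## 5. Proof of Theorem 3

Set $\operatorname{sgn}0=1$. *Randomized response at level $\varepsilon$* sends $x\in\mathbb R$ to $\pm1$ with probabilities $\frac12(1\pm\kappa\operatorname{sgn}x)$, where $\kappa=\tanh(\varepsilon/2)$. It is $\varepsilon$-private, since $(1+\kappa)/(1-\kappa)=e^\varepsilon$.

- **CL.** Each user applies it to every coordinate, with $\varepsilon=\alpha/d$. Put $q=1$.
- **CG.** Each user applies it to one uniformly random coordinate, with $\varepsilon=\alpha$, and reports $0$ in the other coordinates. This is $\alpha$-private, because the coordinate is chosen independently of the data. Put $q=1/d$.

In both models, for fixed $j$, the variables $Z^i_j\in\{-1,0,1\}$ are i.i.d. By symmetry of $\xi$,
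$$
\mathbb P(Z^i_j=\pm1)=\tfrac q2(1\pm\beta_j),\qquad
\beta_j=\kappa\operatorname{sgn}(\theta_j)\,\mathbb P\big(|\xi|\le|\theta_j|/\sigma\big).
$$
Let $\rho=\kappa\mu\in(0,1)$. We use the separable selector
$$
\hat\eta_j=\mathbf 1\{\Lambda_j\ge1\},\qquad \Lambda_j=\prod_{i=1}^n(1+\rho Z^i_j).
$$
Put
$$
\gamma=1-q+q\,\frac{\sqrt{1+\rho}+\sqrt{1-\rho}}{2}.
$$
The square of the fraction is $\frac12(1+\sqrt{1-\rho^2})\le1-\rho^2/4$. Hence $\gamma\le1-q\rho^2/8$.

If $\theta_j=0$, then $\beta_j=0$, and Markov's inequality gives
$$
\mathbb P(\hat\eta_j=1)\le\mathbb E\Lambda_j^{1/2}=\gamma^n.
$$
If $\theta_j\ge a$, then $\beta_j\ge\rho$, and
$$
\mathbb P(\hat\eta_j=0)\le\mathbb E\Lambda_j^{-1/2}
=\Big(1-q+\frac q2\Big[\frac{1+\beta_j}{\sqrt{1+\rho}}+\frac{1-\beta_j}{\sqrt{1-\rho}}\Big]\Big)^n\le\gamma^n,
$$
because the square bracket decreases in $\beta_j$. Summing over $j$ bounds the risk by $(d/s)e^{-nq\rho^2/8}$, which is the claim in each model.

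On $\Theta(s,a)$, also select $j$ when $\prod_i(1-\rho Z^i_j)\ge1$. By symmetry this handles $\theta_j\le-a$, and it at most doubles the probability of a false selection. ∎

## 6. The phase transitions

Let $d\to\infty$, with $p$ fixed and $n,s,a,\alpha$ depending on $d$. Write $R$ for either minimax risk. *Almost full recovery* is possible if $R\to0$ and impossible if $\liminf R>0$. *Exact recovery* is defined in the same way with $sR$ in place of $R$. Set
$$
N=\begin{cases}n\alpha^2/d^2&\text{in the CL model,}\\ n\alpha^2/d&\text{in the CG model,}\end{cases}
\qquad
\lambda=\begin{cases}\log d&\text{for exact recovery,}\\ \log(d/s)&\text{for almost full recovery.}\end{cases}
$$
Assume $\alpha\le d$ in the CL model and $\alpha\le1$ in the CG model. These ranges contain those in which [BDS] state their phase transitions.

**Corollary 4.** *Let $p$ be even, nonincreasing on $[0,\infty)$ and of variance $1$, and assume (C) in the impossibility statements. The following hold on both $\Theta^+(s,a)$ and $\Theta(s,a)$.*

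1. *In both models, recovery is possible if $N\min\{b,2\}^2-300\lambda\to\infty$.*
2. *In the CL model, recovery is impossible if $3N\min\{c_+b^2,1\}\le\lambda+O(1)$. For almost full recovery, we assume here that $\limsup s/d<1$.*
3. *In the CG model, recovery is impossible if $N(e^{c_+b^2}-1)\le\lambda/4$. For almost full recovery, we assume here that $s\le d/4$.*

*In particular, suppose that $\lambda\to\infty$ and $N/\lambda\to\infty$. Then, in both models and for both kinds of recovery,*
$$
\text{recovery is impossible for }\ a\le\frac{\sigma}{3\sqrt{c_+}}\sqrt{\frac{\lambda}{N}}
\quad\text{and possible for }\ a\ge18\,\sigma\sqrt{\frac{\lambda}{N}} .
$$

*Proof.* For part 1, the function $b\mapsto\mathbb P(|\xi|\le b)$ is concave and nondecreasing. By Chebyshev's inequality it is at least $3/4$ at $b=2$. We may therefore take $\mu=\frac38\min\{b,2\}$ in Theorem 3. Since $\tanh^2(x/2)\ge x^2/5$ on $[0,1]$,
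$$
R\le\frac{2d}{s}\,e^{-N\mu^2/40}\le\frac{2d}{s}\,e^{-N\min\{b,2\}^2/300}.
$$

For parts 2 and 3, it suffices to treat almost full recovery. Indeed, $\Theta^+(1,a)\subset\Theta^+(s,a)$, so $sR$ is at least the value of $R$ at $s=1$. We use $(e^x-1)^2\le3x^2$ on $[0,1]$.

In part 2, we get $D\le\log(d/s)+O(1)$. Thus $se^D=O(d)$, and Theorem 1 gives $\liminf R>0$.

In part 3, we have $d-s+1\ge3d/4$ and $k\ge d/s-1\ge\sqrt{d/s}$. Theorem 2 and Lemma 3 give $R\ge\frac14(1-2N\chi^2/\lambda)\ge\frac18$.

The final assertion follows from parts 1–3, using $18^2>300$ and $e^x-1\le2x$ on $[0,1]$. ∎

Symmetric strongly log-concave densities of variance $1$ satisfy the shape assumptions of the corollary. Part 2 also shows that CL recovery is impossible for *every* $a$ when $N\le\lambda/3+O(1)$. In [BDS], this was proved for $N=O(1)$.

## Appendix. Comparison of constants with [BDS]

Nothing in this appendix is used in the proofs above.

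**Lower bounds.** Theorem 2 with $s=1$ gives (2), with the inner constant $2$ improved to $1/4$.

For (3), let $m=\lfloor d/s\rfloor\ge2$. Then $d-s+1\ge m$, and Bernoulli's inequality gives $k^s\ge1+s(k-1)=d-2s+2\ge m$. Hence
$$
\frac{\chi^2}{(d-s+1)\log k}\le\frac{s\chi^2}{m\log m}\le\frac{(1+\chi^2)^s-1}{m\log m},
$$
so Theorem 2 implies (3).

**Upper bounds.** Let $p$ be even and $c$-strongly log-concave, meaning that $p(x)e^{cx^2/2}$ is log-concave. Put $\mu_0=2p(2)b$ in the range $b\le2$, and $\mu_0=2\Phi(2\sqrt c)-1$ in the range $b\ge2$, where $\Phi$ is the standard normal distribution function.

The selectors of [BDS] differ from ours and involve a threshold. At the threshold $\mu_0/2$, which is used in all their recovery results, they obtain
$$
R^{CL}\le\frac ds\Big(e^{-n\mu_0^2/32}+e^{-n\mu_0^2\alpha^2/(512d^2)}\Big),\qquad
R^{CG}\le\frac ds\exp\Big(-\frac{n\mu_0^2}{8K_d^2}\tanh^2\frac\alpha2\Big),
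$$
with an extra factor $2$ on $\Theta(s,a)$. Here, with $v=\lfloor d/2\rfloor$, the number $1/K_d$ equals $4^{-v}\binom{2v}{v}$ for odd $d$, and $\frac{d-2}{d-1}$ times this quantity for even $d$.

Theorem 3 implies both bounds, by the following three facts.

- **The choice $\mu=\mu_0$ is admissible.** For $b\le2$, this holds because $p$ is nonincreasing on $[0,\infty)$. For $b\ge2$, let $\varphi_c$ be the $\mathcal N(0,1/c)$ density. The ratio $p/\varphi_c$ is even and log-concave, hence nonincreasing on $[0,\infty)$. On this half-line, $p-\varphi_c$ therefore changes sign at most once, from positive to negative, and it has integral zero. Thus $\int_0^2(p-\varphi_c)\ge0$, that is, $\mathbb P(|\xi|\le2)\ge\mu_0$.
- **For the CL bound,** $\tanh(x/2)\ge\min\{x/4,1/2\}$ for $x\ge0$.
- **For the CG bound,**
$$
K_d^{-2}\le\prod_{l=1}^v\Big(\frac{2l-1}{2l}\Big)^2\le\prod_{l=1}^v\frac{2l-1}{2l+1}=\frac1{2v+1}\le\frac1d .
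$$

## References

[ACST1] J. Acharya, C. L. Canonne, Z. Sun, H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. arXiv:2010.06562.

[ACST2] J. Acharya, C. L. Canonne, Z. Sun, H. Tyagi. The role of interactivity in structured estimation. arXiv:2203.06870.

[AZ] S. Asoodeh, H. Zhang. Contraction of locally differentially private mechanisms. arXiv:2210.13386.

[BCÖ] L. P. Barnes, W.-N. Chen, A. Özgür. Fisher information under local differential privacy. arXiv:2005.10783.

[BDS] C. Butucea, A. Dubois, A. Saumard. Phase transitions for support recovery under local differential privacy. *Math. Stat. Learn.* 6 (2023), 1–50. arXiv:2011.14881.

[BNST] C. Butucea, M. Ndaoud, N. A. Stepanova, A. B. Tsybakov. Variable selection with Hamming loss. *Ann. Statist.* 46 (2018). arXiv:1512.01832.

[DJW] J. C. Duchi, M. I. Jordan, M. J. Wainwright. Minimax optimal procedures for locally private estimation. *J. Amer. Statist. Assoc.* 113 (2018). arXiv:1604.02390.

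[DR] J. C. Duchi, F. Ruan. The right complexity measure in locally private estimation: it is not the Fisher information. arXiv:1806.05756.

[U] J. Ullman. Tight lower bounds for locally differentially private selection. arXiv:1802.02638.

[W] S. L. Warner. Randomized response: a survey technique for eliminating evasive answer bias. *J. Amer. Statist. Assoc.* 60 (1965), 63–69.
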